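\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{tgpagella,fullpage,amsmath,amssymb,amsthm,array,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PRO}{\mathrm{PRO}}
\newcommand{\PA}{\mathrm{PoA}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{The Price of Anarchy in Competitive Selection Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a game in which $k$ players compete for $n$ independent samples from a known distribution. The samples arrive one at a time and cannot be recalled, each player can obtain at most one of them, and a sample claimed by several players is assigned by a fair lottery. Gensbittel, Pizarro and Renault showed that with two players and two arrivals the price of anarchy is $4/3$. We prove that it is at most $4/3$ for every number of players, every number of arrivals and every distribution, and that this constant is optimal for each even number of players. The bound covers all Nash equilibria, because each player has a threshold strategy that secures three quarters of an equal share of the optimal welfare, whatever the others do. If $k\geq 5$ or $n<2k$, the same guarantee holds against a prophet who collects the $k$ best samples.
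\end{abstract}

\section{Introduction}

\subsection{Context}

A prophet inequality compares a decision-maker, who must accept or reject random values as they arrive, with a prophet who sees all of them beforehand. For one selection among independent values the optimal ratio is $1/2$ \cite{KS78}. If the values are also identically distributed, it is approximately $0.745$ \cite{HK82,K86,CFHOV21}.

When several agents search in the same market, there is a second source of loss. An agent who waits for an exceptional value wins it only if he beats his rivals, so his gain from waiting comes partly at their expense. The agents may then all discard values that a planner would have assigned. The price of anarchy measures this loss.

Gensbittel, Pizarro and Renault \cite{GPR} studied the two-player game with i.i.d.\ values. Without recall and with two arrivals, they proved that the prices of anarchy and stability are at most $4/3$, and that the bound is tight \cite[Theorem~5]{GPR}. For longer horizons they computed these ratios for the uniform distribution and found them to be largest at two arrivals. To our knowledge, the best bound valid for all horizons and distributions, even with two players, was the bound of $2$ due to Ezra, Feldman and Kupfer \cite{EFK21}.

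\subsection{Our paper}

We consider the game without recall, with any number $k\geq2$ of players and any number $n$ of arrivals.\\

\noindent{\bf Efficiency of equilibria.}
Our main result is that every Nash equilibrium achieves at least $3/4$ of the optimal welfare, for all $k$, $n$ and all distributions (Theorems~\ref{thm:planner} and~\ref{thm:poa}). For each even $k$ the constant cannot be improved, even for subgame-perfect equilibria. In particular, the worst case of the two-player game over all horizons is exactly $4/3$. For odd $k$, the worst price of anarchy lies between $4k^2/(3k^2+1)$ and $4/3$. We also find its exact value for every even $n\leq k$.\\

\noindent{\bf Comparison with the prophet.}
If $k\geq5$ or $n<2k$, every equilibrium achieves $3/4$ of the expected sum of the $k$ best samples (Theorem~\ref{thm:prophet}). Thus, for even $k\geq6$, competition and lack of foresight together cost no more in the worst case than competition alone. For $k\in\{2,3,4\}$ and $n\geq2k$ we prove only the fraction $(3k-2)/(4k-2)$ against the prophet.\\

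\noindent{\bf Guaranteed payoffs.}
The proofs do not describe the set of equilibria. They bound the payoff that one player can secure against all the others. The main observation is that, after a truncation, this payoff is given by the difference between the values of two one-person selection problems. In one the successive selections have weights $k,k-1,\dots,1$, and in the other they have weights $k-1,\dots,1$. We estimate this difference by varying the weights continuously and by adding periods.

\subsection{Related literature}

\paragraph{Selection with competition.}
The closest papers are \cite{GPR} and \cite{EFK21}. For two players, our recursion \eqref{eq:rec} is the one obtained in \cite[Theorem~3]{GPR} for the lowest equilibrium payoff of a player, and our lower bound extends the two-point example of that paper. The idea of bounding equilibrium welfare through what a single player can guarantee comes from \cite{EFK21}, where the values need not be identically distributed and a single threshold secures half of an equal share. Competitive versions of the secretary problem are studied in \cite{IKM06,KL15,EFK20}. The constant $4/3$ is also the price of anarchy of routing with affine latencies \cite{RT02}, an analogy noted in \cite{GPR}. Our weighted problem is in the spirit of Rosenthal's potential for congestion games \cite{R73}.

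\paragraph{Selection of several i.i.d.\ values.}
Prophet inequalities for one decision-maker with $k$ selections are studied in \cite{JMZ,BPV}. We borrow three standard devices from the one-person theory: replacing the upper tail of the distribution by rare large values \cite{HK82}, bounding the prophet by the ex ante relaxation \cite{A11}, and writing his value in terms of truncated binomial variables, as in the quantile approach of \cite{CFHOV21,JMZ,BPV}.

\subsection{Roadmap}
Section~\ref{sec:model} defines the game and the benchmarks. Section~\ref{sec:results} gives an example, states the results and lists the cases that remain open. All proofs are in Section~\ref{sec:proofs}.

\section{Model}\label{sec:model}

Let $k\geq2$ and $n\geq1$. Let $X_1,\dots,X_n$ be independent copies of a nonnegative random variable $X$ whose distribution $F$ is known to the $k$ players. We assume only that $0<\EE X<\infty$. In particular, $F$ may have atoms or unbounded support.

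\subsection{Description of the game}

In period $t$ the value $X_t$ is revealed, and the players who are still present simultaneously bid or pass. If nobody bids, the sample is lost. Otherwise one bidder, chosen uniformly at random, receives the payoff $X_t$ and leaves. A player who has received nothing after period $n$ has payoff $0$. Strategies may be randomized and may depend on the whole history. For $k=2$ this is the no recall game of \cite{GPR}.

The \emph{welfare} $W(\sigma)$ of a strategy profile $\sigma$ is the sum of the expected payoffs. We use two benchmarks. The \emph{planner's value} $\OPT_{k,n}(F)=\sup_\sigma W(\sigma)$ is the value of the online problem with at most $k$ selections. The \emph{prophet's value} $\PRO_{k,n}(F)$ is the expected sum of the $\min\{k,n\}$ largest samples. Clearly $\OPT_{k,n}(F)\leq\PRO_{k,n}(F)$.

\begin{definition}
The price of anarchy $\PA_{k,n}$ is the supremum of $\OPT_{k,n}(F)/W(\sigma)$ over all distributions $F$ and all Nash equilibria $\sigma$ of the corresponding game.
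\end{definition}

The ratios in \cite{GPR} are defined with subgame-perfect equilibria. Our upper bounds apply to them, and our lower bound uses a subgame-perfect equilibrium.

\section{Results}\label{sec:results}

\subsection{Motivating example}

Let $n=k$ be even. Let $X=1$ with a small probability $\varepsilon$ and $X=b$ otherwise, where $b$ is slightly less than half of the mean $\mu$. Then $\mu\approx2\varepsilon$, and the rare value accounts for about half of the mean. The planner assigns every sample and obtains $k\mu$.

The players behave differently. If all $k$ of them stay until the last $k/2$ periods and then take every sample, each expects $\mu/2>b$. So nobody accepts $b$ in the first half of the game, and the welfare is about
\[
\frac k2\cdot\frac\mu2+\frac k2\cdot\mu=\frac34\,k\mu .
\]
Section~\ref{sec:proofs:eff} makes this precise. The rest of the paper shows that no other distribution, horizon or equilibrium does worse.

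\subsection{The payoff a player can guarantee}\label{sec:guarantee}

Let $g_F(u)=\EE(X-u)^+$. For $j\geq1$, set $v_j(0)=0$ and
\begin{equation}\label{eq:def}
v_j(m+1)=\EE\max\Big\{v_j(m),\ X-\tfrac{j-1}{j}\big(X-v_{j-1}(m)\big)^+\Big\}.
\end{equation}
Here and below, a term with coefficient zero is omitted.

\begin{proposition}\label{prop:sec}
The number $v_j(m)$ is nonincreasing in $j$, nondecreasing in $m$, and nondecreasing in $F$ for first-order stochastic dominance. It satisfies
\begin{equation}\label{eq:rec}
v_j(m+1)=v_j(m)+g_F(v_j(m))-\tfrac{j-1}{j}\,g_F(v_{j-1}(m)).
\end{equation}
Suppose that a player bids in period $t$ if and only if $X_t>v_j(n-t)$, where $j$ is the number of players present. Then his expected payoff is at least $v_k(n)$, whatever the other players do.
\end{proposition}

\subsection{Comparison with the planner and with the prophet}\label{sec:comparison}

\begin{thm}\label{thm:planner}
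For all $k$, $n$ and $F$,
\[
k\,v_k(n)\ \geq\ \tfrac34\,\OPT_{k,n}(F).
\]
\end{thm}

In most cases the planner can be replaced by the prophet.

\begin{thm}\label{thm:prophet}
For every $F$ the following hold.
\begin{itemize}
\item[a)] If $k\geq5$ or $n<2k$, then $k\,v_k(n)\geq\frac34\,\PRO_{k,n}(F)$.
\item[b)] If $n\leq k$, then $k\,v_k(n)\geq\big(1-\frac{n}{4k}\big)\PRO_{k,n}(F)$.
\item[c)] For all $k$ and $n$, we have $k\,v_k(n)\geq\frac{3k-2}{4k-2}\,\PRO_{k,n}(F)$.
\end{itemize}
\end{thm}

\subsection{Efficiency of equilibria}\label{sec:eff}

In a Nash equilibrium every player receives at least $v_k(n)$. Hence the bounds of Theorems~\ref{thm:planner} and~\ref{thm:prophet} hold for the welfare of every Nash equilibrium.

\begin{thm}\label{thm:poa}
For all $k$ and $n$, we have $\PA_{k,n}\leq4/3$. If $2\leq n\leq k$, then
\[
\frac{kn}{kn-\lfloor n^2/4\rfloor}\ \leq\ \PA_{k,n}\ \leq\ \frac{4k}{4k-n},
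\]
and the two sides agree when $n$ is even. The lower bound is approached by subgame-perfect equilibria and two-point distributions on $[0,1]$. Consequently,
\[
\sup_n\PA_{k,n}=\frac43\quad\text{for even }k,
\qquad
\frac{4k^2}{3k^2+1}\leq\sup_n\PA_{k,n}\leq\frac43\quad\text{for odd }k .
\]
\end{thm}

Together with the example of \cite{GPR}, this shows that the worst price of stability of the two-player game, over all horizons, is also $4/3$. By Theorem~\ref{thm:prophet}, the worst Prophet Ratio of \cite{GPR} lies between $4/3$ and $3/2$.

\begin{remark}\rm
The assumption of a common distribution cannot be dropped. In an instance from \cite{EFK21}, the first $n-1\geq k$ values equal $1$, and the last one equals $(k+\varepsilon)/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise. In equilibrium all players wait and share $k+\varepsilon$, while the planner obtains $2k-1+\varepsilon$. The ratio tends to $2-1/k>4/3$.
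\end{remark}

\begin{remark}\rm
We do not know whether Theorem~\ref{thm:prophet}\,a) extends to $k\in\{2,3,4\}$ and $n\geq2k$. It fails for a single decision-maker, whose optimal constant is below $3/4$ \cite{HK82,K86}. We also leave open the exact constant for odd $k$, the exact value of $\PA_{k,n}$ for $n>k$, and the price of stability for $k\geq3$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Omitted proofs from Section~\ref{sec:guarantee}}

\begin{proof}[Proof of Proposition~\ref{prop:sec}]
The maximum in \eqref{eq:def} is nondecreasing in $X$, in $v_j(m)$ and in $v_{j-1}(m)$, and it is nonincreasing in the coefficient $\frac{j-1}j$. Monotonicity in $j$ and in $F$ follows by induction on $m$, and monotonicity in $m$ is clear. Since $v_j(m)\leq v_{j-1}(m)$, the maximum equals
\[
v_j(m)+(X-v_j(m))^+-\tfrac{j-1}{j}(X-v_{j-1}(m))^+,
\]
which gives \eqref{eq:rec}.

We show by induction on $m$ that the strategy secures $v_j(m)$ after any history at which the player is one of $j$ players present and $m$ samples remain. Suppose that the current value is $x$ and that $m$ samples will follow it. If $x\leq v_j(m)$, the player passes and secures $v_j(m)$ or $v_{j-1}(m)\geq v_j(m)$. If $x>v_j(m)$, he bids, and if there are $l\leq j$ bidders in all he secures
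\[
\tfrac1l\,x+\tfrac{l-1}{l}\,v_{j-1}(m)\ \geq\ x-\tfrac{j-1}{j}(x-v_{j-1}(m))^+\ \geq\ v_j(m).
\]
In both cases he secures the maximum in \eqref{eq:def}. Taking expectations completes the induction.
\end{proof}

\subsection{Omitted proofs from Section~\ref{sec:comparison}}

\paragraph{Truncation.}
Fix $k$, $n$ and $F$, and put
\[
v=v_k(n)>0,\qquad A=g_F(v),\qquad \mu=\EE X .
\]
If $A=0$, then $X\leq v$ almost surely, so $\PRO_{k,n}(F)\leq kv$ and there is nothing to prove. We therefore assume $A>0$. Let $Y=X\wedge v$, and for $u\geq0$ define
\[
p(u)=\PP(Y>u),\qquad g_0(u)=\EE(Y-u)^+,\qquad g(u)=A+g_0(u)=g_F(u\wedge v),\qquad y(u)=\frac{A}{g(u)} .
\]
The function $g$ is convex with right derivative $-p$, so $u+g(u)$ is nondecreasing. The function $y$ is nondecreasing and equals $1$ on $[v,\infty)$. Finally, set
\[
\eta=\int_0^v\big(1-y(u)^2\big)\dd u .
\]

\paragraph{The weighted selection problem.}
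For a real number $x$ and an integer $m\geq0$, consider the following problem $\mathcal P(x,m)$. One person observes independent copies $Y_1,\dots,Y_m$ of $Y$ in order and may accept any number of them. If his $i$-th acceptance takes place in period $t$, it earns
\[
(x-i+1)\,Y_t-A\,(m-t).
\]
Let $L_x(m)$ be the value of this problem. It is a supremum of nondecreasing affine functions of $x$, hence convex and nondecreasing in $x$. It vanishes for $x\leq0$. For $x>0$, dynamic programming gives
\[
L_x(m+1)=\EE\max\{L_x(m),\ xY-mA+L_{x-1}(m)\}=L_x(m)+x\,g_0(u_x(m)),
\]
where
\[
u_x(m)=\frac{L_x(m)-L_{x-1}(m)+mA}{x}\ \geq\ \frac{mA}{x}.
\]
We use the following optimal policy. When the current weight is $x>0$ and $m$ samples follow, it accepts if and only if $Y>u_x(m)$. When the current weight is nonpositive, it rejects. The thresholds satisfy $u_x(0)=0$ and
\begin{equation}\label{eq:ux}
x\,\big(u_x(m+1)-u_x(m)\big)=A+x\,g_0(u_x(m))-(x-1)^+g_0(u_{x-1}(m)).
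\end{equation}
For a positive integer $j$, this is \eqref{eq:rec} with $g$ in place of $g_F$:
\begin{equation}\label{eq:uj}
u_j(m+1)=u_j(m)+g(u_j(m))-\tfrac{j-1}{j}\,g(u_{j-1}(m)).
\end{equation}
Let $m_0=\lceil kv/A\rceil$. For $0<x\leq k$ and $m\geq m_0$ we have $u_x(m)\geq v$, so $L_x(m)$ no longer depends on $m$. For $1\leq j\leq k$ we may therefore define
\[
D_j=L_j(m)-L_{j-1}(m)=j\,u_j(m)-mA\qquad(m\geq m_0).
\]

\begin{lemma}\label{lem:trunc}
We have $kv\geq nA+D_k$.
\end{lemma}

\begin{proof}
We first show by induction on $m$ that $u_j(m)\wedge v\leq v_j(m)$ for all $j\leq k$. If $v_j(m)\geq v$, then $v_j(m+1)\geq v$ and the step is trivial. If $v_j(m)<v$, the induction hypothesis gives $u_j(m)\leq v_j(m)$, and hence
\[
u_j(m)+g(u_j(m))\leq v_j(m)+g_F(v_j(m)).
\]
For $j\geq2$ it also gives $g(u_{j-1}(m))=g_F(u_{j-1}(m)\wedge v)\geq g_F(v_{j-1}(m))$. Comparing \eqref{eq:uj} with \eqref{eq:rec}, we get $u_j(m+1)\leq v_j(m+1)$.

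By \eqref{eq:rec}, $v\geq v_k(n-1)+A/k$. So the second case applies to $j=k$ and $m=n-1$, and $u_k(n)\leq v$. Since $g\geq A$ with equality on $[v,\infty)$, it follows from \eqref{eq:uj} by induction that $u_k(m)\leq v+(m-n)A/k$ for all $m\geq n$. Taking $m\geq\max\{n,m_0\}$ proves the lemma.
\end{proof}

We now give two lower bounds on $D_k$. The first is the central estimate of the paper.

\begin{lemma}\label{lem:main}
We have $D_k\geq\big(k-\frac12\big)\eta$.
\end{lemma}

\begin{proof}
Let $M_x(m)$ be the expected unweighted sum of the values accepted by the optimal policy of $\mathcal P(x,m)$. In $\mathcal P(x',m)$ the same decisions earn $L_x(m)+(x'-x)M_x(m)$. So $M_x(m)$ is a subgradient of the convex function $x\mapsto L_x(m)$, and
\begin{equation}\label{eq:envelope}
D_k=\int_{k-1}^{k}M_x(m_0)\dd x .
\end{equation}
Define
\[
I(u)=\int_0^u\frac{\mathrm{d}z}{g(z)^2},\qquad \psi(u)=u-A\,g(u)\,I(u).
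\]
Then $\psi(0)=0$, and $\psi(u)=\eta$ for $u\geq v$. The right derivative of $\psi$ is $\psi'=1-y+ApI\geq0$. In particular $\psi\geq0$ and
\begin{equation}\label{eq:ode}
\psi'(u)\,g(u)=g_0(u)+p(u)\big(u-\psi(u)\big).
\end{equation}

Let $z<w$, and write $\Delta I=I(w)-I(z)$ and $\Delta y=y(w)-y(z)=A\int_z^w p/g^2$. Since $p$ is nonincreasing, $Ap(w)\Delta I\leq\Delta y\leq Ap(z)\Delta I$. Therefore
\begin{align*}
\psi'(w)-\psi'(z)&=\big(Ap(w)\Delta I-\Delta y\big)+A\big(p(w)-p(z)\big)I(z)\leq0,\\
p(z)\psi'(w)-p(w)\psi'(z)&=\big(p(z)-p(w)\big)\big(1-y(w)\big)+p(w)\big(Ap(z)\Delta I-\Delta y\big)\geq0 .
\end{align*}
The first line shows that $\psi$ is concave. The second shows that $p(u)\psi'(z)-\psi'(u)p(z)$ is nonnegative for $z>u$ and nonpositive for $z<u$. Integrating in $z$ from $u$ to $w$, we obtain
\begin{equation}\label{eq:cross}
\psi'(u)\big(g(u)-g(w)\big)\leq p(u)\big(\psi(w)-\psi(u)\big)\qquad\text{for all }u,w\geq0 .
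\end{equation}

We claim that $M_x(m)\geq x\,\psi(u_x(m))$ for all $x>0$ and all $m$. Both sides vanish for $m=0$. For the induction step, write $u=u_x(m)$, $u^+=u_x(m+1)$ and $q=p(u)$. By the definition of the policy,
\begin{equation}\label{eq:M}
M_x(m+1)=(1-q)M_x(m)+q\,M_{x-1}(m)+g_0(u)+qu .
\end{equation}
Suppose first that $x>1$, and let $w=u_{x-1}(m)$. By \eqref{eq:ux},
$x(u^+-u)=g(u)+(x-1)(g(u)-g(w))$. Concavity of $\psi$, followed by \eqref{eq:ode} and \eqref{eq:cross}, gives
\begin{align*}
x\psi(u^+)&\leq x\psi(u)+\psi'(u)g(u)+(x-1)\psi'(u)\big(g(u)-g(w)\big)\\
&\leq(1-q)\,x\psi(u)+q\,(x-1)\psi(w)+g_0(u)+qu .
\end{align*}
If $x\leq1$, then \eqref{eq:ux} gives $x(u^+-u)\leq g(u)$, and so
\[
x\psi(u^+)\leq x\psi(u)+\psi'(u)g(u)=(x-q)\psi(u)+g_0(u)+qu\leq(1-q)\,x\psi(u)+g_0(u)+qu .
\]
In both cases the right-hand side is at most $M_x(m+1)$, by \eqref{eq:M} and the induction hypothesis. This proves the claim.

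For $0<x\leq k$ we have $u_x(m_0)\geq v$, hence $M_x(m_0)\geq x\eta$. The lemma now follows from \eqref{eq:envelope}.
\end{proof}

The second bound is better for short horizons. For $c\geq0$ let $\delta(c)=\sum_{i\geq1}(c-i)^+$. This function equals $\binom{\ell}{2}$ at each integer $\ell$, is affine between consecutive integers, and is at most $c^2/2$.

\begin{lemma}\label{lem:extra}
Suppose that $\PP(X>0)\leq\rho\leq1$, and define $c$ by $A=\mu(1-\rho c)$. Then
\[
D_k\geq\rho\mu\,\big(kc^2-\delta(c)\big).
\]
\end{lemma}

\begin{proof}
Let $\nu=\EE Y=\mu-A=\rho c\mu$ and $\rho_0=\PP(Y>0)\leq\rho$. Consider the optimal policy of $\mathcal P(k-1,m_0)$. Let $C$ be its expected number of acceptances, and let $M=M_{k-1}(m_0)$. Whenever $u\geq0$ and $p(u)>0$, we have $\EE(Y\mid Y>u)\geq\nu/\rho_0\geq c\mu$. Hence $M\geq c\mu C$.

Let $\ell\geq0$ be an integer. In $\mathcal P(k,m_0+\ell)$, follow this policy during the first $m_0$ periods, and then accept every positive value. Each of the early acceptances has its weight raised by $1$ and its cost raised by $A\ell$. So the first $m_0$ periods earn $L_{k-1}(m_0)+M-A\ell C$ in expectation. The last $\ell$ periods earn
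\[
\sum_{i=0}^{\ell-1}\Big[(k-C-i\rho_0)\,\nu-\rho_0A\,(\ell-1-i)\Big]=\ell(k-C)\nu-\rho_0\mu\binom\ell2 .
\]
Since $L_k(m_0+\ell)=L_k(m_0)$, we obtain
\[
D_k\geq(c-\ell)\mu C+\ell k\nu-\rho\mu\binom\ell2 .
\]
Average this inequality over $\ell\in\{\lfloor c\rfloor,\lfloor c\rfloor+1\}$, with weights chosen so that the mean of $\ell$ is $c$. The term containing $C$ cancels, and what remains is $D_k\geq ck\nu-\rho\mu\,\delta(c)$.
\end{proof}

\paragraph{Upper bounds on the benchmarks.}
For positive integers $K$ and $N$, let $Q_{K,N}(p)=\EE\min\{\Bin(N,p),K\}$.

\begin{lemma}\label{lem:bench}
If $n\geq k$, then
\begin{align}
\PRO_{k,n}(F)&\leq nA+\int_0^vQ_{k,n}(p(u))\dd u,\label{eq:pro}\\
\OPT_{k,n}(F)&\leq nA+D_1+\int_0^vQ_{k-1,n-1}(p(u))\dd u.\label{eq:opt}
\end{align}
\end{lemma}

\begin{proof}
Write $X_t=Y_t+(X_t-v)^+$ with $Y_t=X_t\wedge v$. The sum of the $K$ largest among $Y_1,\dots,Y_N$ equals $\int_0^v\min\{K,\#\{t\leq N:Y_t>u\}\}\dd u$, which has expectation $\int_0^vQ_{K,N}(p(u))\dd u$. This gives \eqref{eq:pro}.

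Now fix a strategy profile. Let $\tau$ be the period in which the $k$-th sample is assigned, with $\tau=n$ if fewer than $k$ samples are assigned. At most $k-1$ samples are assigned before $\tau$, and none after it. So the sum of the payoffs is at most
\[
\sum_{t\leq\tau}(X_t-v)^++Y_\tau+Z,
\]
where $Z$ is the sum of the $k-1$ largest among $Y_1,\dots,Y_{n-1}$. By Wald's identity, the first term has expectation $A\,\EE\tau$. Accepting only in period $\tau$ is a randomized policy for $\mathcal P(1,n)$, so $\EE[Y_\tau-A(n-\tau)]\leq L_1(n)\leq D_1$. This gives \eqref{eq:opt}.
\end{proof}

The term $D_1$ in \eqref{eq:opt} can be bounded in two ways.

\begin{lemma}\label{lem:one}
We have
\[
D_1\leq\int_0^v\big(1-y(u)+p(u)y(u)\big)\dd u
\qquad\text{and}\qquad
D_1\leq\tfrac12(D_2+A).
\]
\end{lemma}

\begin{proof}
Let $c_m=u_1(m)$. Then $c_{m+1}=c_m+g(c_m)$ and $D_1=\sum_{m\geq0}g_0(c_m)$. The first term of this sum is $\int_0^vp$. For the others, note that $g(c_{m+1})=\int_{c_m}^{c_{m+1}}(1-p)$. As $y$ is nondecreasing,
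\[
g_0(c_{m+1})=\big(1-y(c_{m+1})\big)\,g(c_{m+1})\leq\int_{c_m}^{c_{m+1}}(1-p)(1-y).
\]
Summing over $m$ gives $D_1\leq\int_0^v[p+(1-p)(1-y)]$, which is the first inequality.

For the second, we show by induction that $u_2(2m+1)\geq c_m$. This is clear for $m=0$. Assume it holds for $m$, and let $G=g(c_{m+1})$ and $w=c_{m+1}-G/2\geq c_m$. For $t\geq2m+1$ we have $g(u_1(t))\leq G$. Applying \eqref{eq:uj} twice, we get
\[
u_2(2m+2)\geq c_m+g(c_m)-\tfrac G2=w,\qquad
u_2(2m+3)\geq w+g(w)-\tfrac G2\geq c_{m+1}.
\]
For $m\geq m_0$ it follows that $D_2\geq2c_m-(2m+1)A=2D_1-A$.
\end{proof}

It remains to compare the integrals in Lemma~\ref{lem:bench} with $\eta$. The substitution $z=g(u)/A$ shows that, for every measurable $h\geq0$,
\begin{equation}\label{eq:subst}
\int_0^vp(u)\,h(y(u))\dd u\leq A\int_1^\infty h(1/z)\dd z .
\end{equation}
We also use a theorem of Hoeffding \cite[Theorem~3]{H56}: if $B$ is a sum of $N$ independent Bernoulli variables and $\EE B=Np$, then $\EE f(B)\leq\EE f(\Bin(N,p))$ for every convex function $f$. In the next lemma and in the pointwise inequalities below, $p$ and $y$ denote real variables.

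\begin{lemma}\label{lem:tangent}
Let $1\leq K<N$. Let $s(y)=a(1-y^2)-a'(1-y)$ with $a>0$ and $a'\geq0$. Suppose that $s$ is strictly decreasing on $[y_*,1]$, where $y_*>0$ and $s(y_*)=1$. Given nodes $0=q_0<q_1<\dots<q_r=1$, define $\beta_i$ and $y_i\in[y_*,1]$ by
\[
\beta_i=\PP\big(\Bin(N-1,q_i)<K\big),\qquad s(y_i)=\PP\big(\Bin(N,q_i)>K\big).
\]
Thus $\beta_0=y_0=1$, $\beta_r=0$ and $y_r=y_*$. Put
\begin{equation}\label{eq:J}
J=\sum_{i=1}^r\frac{2(\beta_{i-1}-\beta_i)}{y_{i-1}+y_i}-1 .
\end{equation}
Then there is a function $\beta\geq0$ on $(0,1]$ such that $\int_1^\infty\beta(1/z)\dd z\leq J$ and
\begin{equation}\label{eq:tangent}
Q_{K,N'}(p)\leq K\,s(y\vee y_*)+N'p\,\beta(y)
\end{equation}
for all $N'\geq N$, $p\in[0,1]$ and $y\in(0,1]$.
\end{lemma}

\begin{proof}
Write $Q=Q_{K,N}$. Its derivative $Q'(q)=N\,\PP(\Bin(N-1,q)<K)$ is nonincreasing. For $B\sim\Bin(N,q)$ we have $qQ'(q)=\EE[B\mathbf 1_{B\leq K}]$, so $Q(q)-qQ'(q)=K\,\PP(B>K)$. The tangent at $q_i$ therefore gives
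\[
Q(p)\leq K\,s(y_i)+Np\,\beta_i .
\]
On $[y_i,y_{i-1}]$, let $\beta(y)$ be the affine function of $s(y)$ with values $\beta_i$ and $\beta_{i-1}$ at the endpoints. Let $\beta=0$ on $(0,y_*]$. Convex combinations of the tangent inequalities give \eqref{eq:tangent} for $N'=N$.

Let $N'>N$. If $N'p\leq N$, then $\Bin(N,N'p/N)$ is a sum of $N'$ independent Bernoulli variables, some of them zero, with mean $N'p$. Hoeffding's theorem gives $Q_{K,N'}(p)\leq Q(N'p/N)$. If $N'p>N$, then $Q_{K,N'}(p)\leq K=Q(1)$. In both cases \eqref{eq:tangent} follows from the case $N'=N$.

Finally, integration by parts gives
\[
\int_1^\infty\beta(1/z)\dd z=-1+\int_{y_*}^1\frac{\beta'(y)}{y}\dd y .
\]
On $[y_i,y_{i-1}]$ we have $\beta'(y)=\lambda(2ay-a')$ for some $\lambda>0$. Let $\bar y$ be the midpoint of this interval and $d$ its length. By convexity of $1/y$, the integral of $\beta'(y)/y$ over the interval is at most $\lambda d\,(2a-a'/\bar y)=(\beta_{i-1}-\beta_i)/\bar y$. Summing over $i$ completes the proof.
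\end{proof}

Table~\ref{tab:J} evaluates \eqref{eq:J} for the seven sets of parameters needed below. The $\beta_i$ are rounded up and the $y_i$ are rounded down. This can only increase $J$, because the factors $2/(y_{i-1}+y_i)$ increase with $i$.

\begin{table}[ht]
\centering\small
\setlength{\extrarowheight}{3pt}
\begin{tabular}{|c|c|c|>{\raggedright\arraybackslash}p{2cm}|>{\raggedright\arraybackslash}p{3.2cm}|>{\raggedright\arraybackslash}p{3.9cm}|c|}
\hline
$k$ & $K,N$ & $a,\,a'$ & $q_1,\dots,q_{r-1}$ & $\beta_1,\dots,\beta_{r-1}$ & $y_1,\dots,y_r$ & $J\leq$\\
\hline\hline
2 & $1,3$ & $\frac54,\,0$ & .5 & .25 & .774, .447 & .256\\
\hline
3 & $2,5$ & $\frac53,\,\frac12$ & .2, .3, .4, .5, .6, .7 & .8192, .6517, .4752, .3125, .1792, .0837 & .979, .940, .879, .8, .709, .619, .5 & .216\\
\hline
4 & $3,7$ & $\frac{14}9,\,\frac13$ & .5 & .344 & .796, .5 & .262\\
\hline\hline
5 & $5,10$ & $\frac65,\,0$ & .4, .5, .6, .7 & .734, .5, .267, .099 & .928, .828, .687, .540, .408 & .333\\
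\hline
6 & $6,12$ & $\frac{11}9,\,0$ & .4, .5, .6, .7 & .754, .5, .247, .079 & .933, .826, .675, .527, .426 & .326\\
\hline
7 & $7,14$ & $\frac{26}{21},\,0$ & .4, .5, .6, .7 & .772, .5, .229, .063 & .937, .825, .663, .517, .438 & .322\\
\hline
8 & $8,16$ & $\frac54,\,0$ & .4, .5, .6, .7 & .787, .5, .214, .051 & .941, .823, .653, .509, .447 & .320\\
\hline
\end{tabular}
\caption{Upper bounds on the constant $J$ of Lemma~\ref{lem:tangent}.}
\label{tab:J}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:prophet}]
\emph{Parts b) and c), and part a) for $n<2k$.}
Let $\rho=\min\{1,k/n\}$ and $\widetilde X=F^{-1}(U)\mathbf 1_{U>1-\rho}$, where $U$ is uniform on $(0,1)$. If ties are broken at random, the prophet selects each sample with probability $\rho$. An event of probability $\rho$ contributes at most $\EE\widetilde X$ to the mean of $X$, so $\PRO_{k,n}(F)\leq n\,\EE\widetilde X$. By Proposition~\ref{prop:sec}, replacing $X$ by $\widetilde X$ does not increase $v_k(n)$. It therefore suffices to bound $kv/(n\mu)$ from below when $\PP(X>0)\leq\rho$.

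If $A=0$, then $n\mu\leq n\rho v\leq kv$. Otherwise, Lemmas~\ref{lem:trunc} and~\ref{lem:extra} give a number $c\in[0,1/\rho)$ such that
\[
\frac{kv}{n\mu}\geq1-\rho c+\frac\rho n\big(kc^2-\delta(c)\big).
\]
If $n\leq k$, then $\rho=1$ and $\delta(c)=0$, and the right-hand side is $1-c+kc^2/n\geq1-\frac n{4k}$. This proves b), and hence a) and c) for $n\leq k$.

If $n>k$, then $\rho=k/n$ and the right-hand side equals
\begin{equation}\label{eq:short}
1-\rho c+\rho^2\Big(c^2-\frac{\delta(c)}k\Big)=\frac34+\rho^2\Big[\Big(c-\frac n{2k}\Big)^2-\frac{\delta(c)}k\Big].
\end{equation}
Since $\delta(c)\leq c^2/2$, this is at least $1-\rho c+(1-\frac1{2k})(\rho c)^2\geq\frac{3k-2}{4k-2}$, which proves c). If moreover $n\leq2k-1$, then $c<2$ and $\delta(c)=(c-1)^+$. For $c>1$,
\[
\Big(c-\frac n{2k}\Big)^2\geq\Big(c-1+\frac1{2k}\Big)^2\geq\frac{2(c-1)}k .
\]
So the bracket in \eqref{eq:short} is nonnegative, which proves a) for $n<2k$.

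\medskip
\emph{Part a) for $k\geq5$ and $n\geq2k$.}
We return to the original distribution and apply Lemma~\ref{lem:tangent} with $K=k$, $N=2k$, $a=\frac{4k-2}{3k}$ and $a'=0$. By \eqref{eq:pro}, \eqref{eq:tangent} and \eqref{eq:subst},
\[
\PRO_{k,n}(F)\leq nA\,(1+J)+\tfrac43\big(k-\tfrac12\big)\eta .
\]
By Lemmas~\ref{lem:trunc} and~\ref{lem:main}, this is at most $\frac43kv$ whenever $J\leq\frac13$. For $5\leq k\leq8$, Table~\ref{tab:J} gives $J\leq\frac13$.

For $k\geq9$, take the single interior node $q_1=\frac12$. Then $\beta_1=\frac12$ and $s(y_1)=\frac12-\gamma_k$, where $\gamma_k=\binom{2k}k/2^{2k+1}$. The sequence $k\gamma_k$ is increasing, since the ratio of consecutive terms is $\frac{2k+1}{2k}$, and $9\gamma_9>\frac56$. Put $t=\frac1{2k-1}\leq\frac1{17}$, so that $1/a=\frac34(1+t)=\frac32kt$. Then
\[
y_1^2=\tfrac58-\tfrac38t+\tfrac32k\gamma_k\,t\geq\tfrac58+\tfrac78t,
\qquad y_2^2=\tfrac14-\tfrac34t .
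\]
Consequently,
\[
1+J\leq H(t):=\frac1{1+\sqrt{\frac58+\frac78t}}+\frac1{\sqrt{\frac58+\frac78t}+\sqrt{\frac14-\frac34t}} .
\]
The function $H$ is convex, being a sum of reciprocals of positive concave functions. Since $H(0)=\frac43$ and $H(\frac1{17})<1.333$, we get $J\leq\frac13$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planner}]
By Theorem~\ref{thm:prophet}\,a), we may assume that $k\in\{2,3,4\}$ and $n\geq2k$. By Lemma~\ref{lem:trunc} and \eqref{eq:opt}, it suffices to show that
\begin{equation}\label{eq:goal}
D_1+\int_0^vQ_{k-1,n-1}(p(u))\dd u\leq\tfrac43D_k+\tfrac n3A .
\end{equation}
We use Lemma~\ref{lem:tangent} with $K=k-1$, $N=2k-1$, $N'=n-1$ and the parameters of Table~\ref{tab:J}.

\medskip
\emph{Case $k=2$.}
By \eqref{eq:tangent} and \eqref{eq:subst}, the integral in \eqref{eq:goal} is at most $\frac54\eta+(n-1)JA$. Lemma~\ref{lem:main} gives $\frac54\eta\leq\frac56D_2$, and Lemma~\ref{lem:one} gives $D_1\leq\frac12D_2+\frac12A$. So the left-hand side of \eqref{eq:goal} is at most
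\[
\tfrac43D_2+\big(\tfrac12+0.256\,(n-1)\big)A .
\]
The coefficient of $A$ is less than $n/3$ for every $n\geq4$.

\medskip
\emph{Case $k\in\{3,4\}$.}
Let $\alpha(y)=\frac43(k-\frac12)(1-y^2)$. The parameters in the table are chosen so that $(k-1)s(y)=\alpha(y)-(1-y)$, which gives $y_*=\frac12$. Define $h(y)=y$ for $y\geq\frac12$, and $h(y)=(k-\alpha(y))^+$ for $y<\frac12$. We claim that for all $p\in[0,1]$ and $y\in(0,1]$,
\begin{equation}\label{eq:point}
1-y+py+Q_{k-1,n-1}(p)\leq\alpha(y)+p\,\big[h(y)+(n-1)\beta(y)\big].
\end{equation}
For $y\geq\frac12$ this is \eqref{eq:tangent}. For $y<\frac12$, the left-hand side is at most $(1-p)(k-y)+pk$. We have $k\leq\alpha(y)+h(y)$ by the definition of $h$. We also have $k-y\leq\alpha(y)$, because $\alpha$ is concave and this inequality holds at $y=0$ and at $y=\frac12$. This proves \eqref{eq:point}.

Next,
\[
\int_1^\infty h(1/z)\dd z=\ln2+\int_2^\infty\Big(\frac{4k-2}{3z^2}-\frac{k-2}3\Big)^+\dd z
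=\ln2+\frac{4k-5-2\sqrt{(4k-2)(k-2)}}3 .
\]
Call this number $\kappa_k$. Then $\kappa_3<0.9184$ and $\kappa_4<0.8322$. Apply \eqref{eq:point} with $p=p(u)$ and $y=y(u)$, and integrate over $[0,v]$. By Lemma~\ref{lem:one}, \eqref{eq:subst} and Lemma~\ref{lem:main}, the left-hand side of \eqref{eq:goal} is at most
\[
\tfrac43D_k+\big(\kappa_k+(n-1)J\big)A .
\]
Since $J<\frac13$, it is enough to check that $\kappa_k+(n-1)J\leq n/3$ at $n=2k$. Indeed,
\[
0.9184+5\cdot0.216=1.9984<2,\qquad 0.8322+7\cdot0.262=2.6662<\tfrac83 .\qedhere
\]
\end{proof}

\subsection{Omitted proofs from Section~\ref{sec:eff}}\label{sec:proofs:eff}

\begin{proof}[Proof of Theorem~\ref{thm:poa}]
A player can always deviate to the strategy of Proposition~\ref{prop:sec}, so every Nash equilibrium has welfare at least $k\,v_k(n)$. The upper bounds follow from Theorem~\ref{thm:planner} and Theorem~\ref{thm:prophet}\,b).

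For the lower bound, let $2\leq n\leq k$ and $i=\lfloor n/2\rfloor$. Choose $\varepsilon\in(0,1)$ and $\theta$ with $\frac{i-1}{k-1}<\theta<\frac ik$, and put
\[
\mu=\frac{\varepsilon}{1-(1-\varepsilon)\theta},\qquad b=\theta\mu .
\]
Let $X=1$ with probability $\varepsilon$ and $X=b$ otherwise. Then $\EE X=\mu$, and $g_F(u)=\mu-u$ for $u\leq b$.

We claim that $v_j(m)=m\mu/j$ whenever $m\leq i$ and $k-i+m\leq j\leq k$. This holds for $m=0$. If the pair $(j,m+1)$ is in this range, so are $(j,m)$ and $(j-1,m)$. By the induction hypothesis,
\[
v_j(m)\leq v_{j-1}(m)\leq\frac{m\mu}{k-i+m}\leq\frac{i-1}{k-1}\,\mu<b .
\]
Then \eqref{eq:rec} gives $v_j(m+1)=(m+1)\mu/j$, as claimed. By monotonicity, $v_j(m)\geq v_k(i)=i\mu/k>b$ for all $j\leq k$ and $m\geq i$.

The game is finite, and every finite symmetric game has a symmetric equilibrium \cite{N51}. Backward induction therefore yields a symmetric subgame-perfect equilibrium $\sigma$ in which actions depend only on the period, the current value and the number of players present. Let $V_j(m)$ be the payoff of each player under $\sigma$ when $j$ players are present and $m$ samples remain. By Proposition~\ref{prop:sec}, $V_j(m)\geq v_j(m)$.

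Consider a period $t\leq n-i$ with $X_t=b$ and $j$ players present, and let $m=n-t\geq i$. If no other player bids, bidding yields $b$ and passing yields $V_j(m)>b$. If some other player bids, bidding yields a strict convex combination of $b$ and $V_{j-1}(m)$, and passing yields $V_{j-1}(m)>b$. So nobody bids for $b$ in the first $n-i$ periods, and
\[
W(\sigma)\leq(n-i)\varepsilon+i\mu .
\]
The planner can assign all $n$ samples, so $\OPT_{k,n}(F)=n\mu$. Letting $\varepsilon\to0$ and then $\theta\to i/k$, we obtain
\[
\PA_{k,n}\geq\frac{n}{(n-i)(1-i/k)+i}=\frac{kn}{kn-\lfloor n^2/4\rfloor}.
\]
For $n=k$, this equals $4/3$ if $k$ is even and $4k^2/(3k^2+1)$ if $k$ is odd.
\end{proof}

\end{document}
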